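\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amssymb,amsmath}

\begin{document}
\title{Quadrupole Mode of a Supersonic Superfluid:\\ Why It Stops When the Ring Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve for the $m=-2$ mode of a fast rotating gas on the ellipsoidal shell of a dressed quadrupole trap, where the measured frequency contradicts planar hydrodynamics. To first order in the anharmonicity, the deformation precesses at a rate proportional to the central density. It therefore stops exactly when the central hole opens, and stays at rest for rings of any width. This zero mode extends to a family of steady, shear-free flows along confocal ellipses. Without any expansion, we prove that the mode of a ring corotates with the flow on the ideal shell, which is impossible in a planar trap. The predicted corotation is very slow, and we do not fit the measured line positions.
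\end{abstract}

\maketitle

Collective modes are among the most precise probes of a rotating superfluid~\cite{Fetter2009}. When the vortices are dense, they can be replaced by a diffuse vorticity, and the resulting hydrodynamics gives the quadrupole frequencies in a harmonic trap~\cite{Cozzini2003}. A quartic term allows rotation rates $\Omega$ above the trap frequency $\omega_r$. Beyond a threshold $\Omega_h$ the gas then forms an annulus~\cite{Fischer2003,Fetter2005}, whose modes were computed in Refs.~\cite{Cozzini2005,Cozzini2006}. In these calculations the high-lying $m=-2$ deformation turns against the flow.

Guo \emph{et al.}~\cite{Guo2020} produced such a dynamical ring at the bottom of a radio-frequency (rf) dressed shell, with speeds up to Mach 18. They found that the $m=-2$ resonance passes through zero as the ring forms and then corotates, and that an elliptical deformation survives for ten seconds. They concluded that a theory beyond diffuse vorticity seemed necessary. Later work has treated quadrupole modes in planar approximations of the shell~\cite{Tomishiyo2022}, equatorial waves on rotating bubbles~\cite{Li2023}, and the center-of-mass mode in the same trap~\cite{Cassus2026} (see Ref.~\cite{Dubessy2025} for a review). To our knowledge the anomaly has remained unexplained.

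In this Letter, we show that diffuse vorticity predicts both the vanishing of the frequency and corotation, once the curvature of the shell is kept. We obtain the frequency in closed form on both sides of $\Omega_h$, determine its sign exactly for rings, and construct the zero mode at finite amplitude. Full derivations are in the Supplemental Material.

We consider atoms of mass $M$ on a surface of revolution, at distance $r$ from the axis, with two-dimensional density $n$, coupling constant $g_2$ and local sound speed $c_s=\sqrt{g_2n/M}$. The gas rotates rigidly. An $m=-2$ mode of frequency $\omega>0$ in the rotating frame appears in the laboratory as an ellipse turning at the rate
\begin{equation}
\Omega_p=\Omega-\omega/2 .
\end{equation}
This is the resonant probe frequency of Ref.~\cite{Guo2020}, and $\Omega_p>0$ means corotation.

Near the bottom of the shell, the height of the surface is $kr^2/2$ and the potential is $M\omega_r^2r^2(1+\lambda r^2)/2$, with $\lambda>0$. The quartic term raises $\omega$. The slope $\vartheta\simeq kr$ lowers it, because the Coriolis frequency is $f=2\Omega\cos\vartheta$. Both effects are of order $r^2$, and their ratio is
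\begin{equation}
\gamma=k^2/\lambda .
\end{equation}
A planar model sets $\gamma=0$. For an ellipsoid with horizontal and vertical semi-axes $R$ and $R_z$, in a potential linear in height, $k=R_z/R^2$ and $\lambda=1/(4R^2)$. Hence $\gamma=(2R_z/R)^2$. A quadrupole magnetic field imposes $R=2R_z$, so that $\gamma=1$: the neglected effect is exactly as large as the one retained.

With $x=r^2$, the Thomas-Fermi profile is
\begin{equation}
c_s^2=\tfrac12\lambda\omega_r^2\,p(x),\qquad p=(x_+-x)(x-x_-).
\label{eq:TF}
\end{equation}
The outer radius is $R_+=\sqrt{x_+}$. The cloud is a disk if $x_-<0$, in which case we set $R_-=0$. It is a ring of inner radius $R_-=\sqrt{x_-}$ if $x_->0$. We expand in $\eta=\lambda\max(x_+,|x_-|)$, which is of order $0.1$ or less in the experiment, and make no assumption on the width. Writing the radial displacement as $y(x)/r$, we find to first order
\begin{equation}
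-\frac{2\Omega_p}{\lambda\omega_r}=\min_y
\frac{\int\left[\frac12p^2y'^2+(1-\gamma)\,p\,y^2\right]dx}{\int p\,y^2\,dx/x},
\label{eq:var}
\end{equation}
where the integrals run over the cloud.

For $\gamma=1$ this problem has an exact solution. In a ring the minimizer is $y=1$ and the minimum is zero. In a disk the denominator forces $y(0)=0$; the minimizer is $y=x/(x-x_-)$ and the minimum is $|x_-|$. Both cases are contained in our main result,
\begin{equation}
\boxed{\;\Omega_p=-\frac{g_2\,n(0)}{M\omega_rR_+^2}\;}
\label{eq:main}
\end{equation}
The precession rate is proportional to the density at the trap center. It vanishes at $\Omega_h$, where the experiment finds the change of sign, and it remains zero above. At fixed atom number and for $\Omega\le\Omega_h$, Eq.~\eqref{eq:main} is equivalent to
\begin{equation}
(\Omega-\omega_r-\Omega_p)^2(\Omega-\omega_r-4\Omega_p)=(\Omega_h-\omega_r)^3,
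\label{eq:cubic}
\end{equation}
on the branch $\Omega_p\le\min(0,\Omega-\omega_r)$. This law goes from the harmonic result $\Omega_p\simeq\Omega-\omega_r$~\cite{Cozzini2003} to $\Omega_p\simeq(\Omega-\Omega_h)/2$ just below threshold.

For any other $\gamma$, Eq.~\eqref{eq:var} gives
\begin{equation}
\Omega_p=-\frac{g_2\,n(0)}{M\omega_rR_+^2}+\frac{\gamma-1}{2}\lambda\omega_r\bar r^{\,2}
\label{eq:gen}
\end{equation}
for some $\bar r$ between $R_-$ and $R_+$. Every ring thus precesses with the sign of $\gamma-1$. Two known limits provide checks. For a thin planar ring we recover $\Omega_p=-(\Omega-\omega_r)/2$, the first-order form of $\omega^2=6\Omega^2-2\omega_r^2$~\cite{Cozzini2005}. On a sphere $\gamma=4$, and a thin ring follows Airy's precession of the spherical pendulum, $\Omega_p=3\omega_rr^2/(8R^2)$~\cite{Olsson1978}.

Since the first order vanishes on the shell, the direction of precession must be found from the full equations. We call ideal shell the lower half of the ellipsoid $r^2+4z^2=R^2$, with the potential of gravity and of a circularly polarized rf field, both linear in $z$ on this surface. The coupling $g_2$ follows the local transverse confinement. We consider the lowest mode above the band $\omega\le2\max(c_s/r)$ of azimuthal sound, which is the mode of Eq.~\eqref{eq:var}. With no expansion in anharmonicity, curvature or width, we prove two statements:

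(i) In a plane, for any radial potential, every ring that is supersonic throughout has $\Omega_p<0$.

(ii) On the ideal shell, every ring with $R_+<0.96R$ has $\Omega_p>0$.

Corotation is therefore a property of diffuse vorticity itself, which no adjustment of a planar potential can reproduce. It is slow. For a thin ring near the bottom, with chemical potential $\mu$, we find $\Omega_p\simeq\mu/(20M\Omega R^2)$.

The zero mode is not limited to small amplitudes. At zeroth order in $\eta$, the fluid can circulate along any nested family of centered ellipses. We label them by $I$, with squared semi-axes $I\pm|S|$, and let the phase of $S(I)$ encode the orientation. Averaging along the orbits, as is done for eccentric astrophysical disks~\cite{Ogilvie2019}, gives the first-order energy
\begin{align}
E_1=\int dN\,\Big\{&\frac{M\lambda\omega_r^2}{2}\Big[I^2+\frac{1-\gamma}{2}|S|^2\Big]\nonumber\\
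&+\frac{e_0(I)}{\sqrt{1-|dS/dI|^2}}\Big\}.
\label{eq:E1}
\end{align}
Here $e_0>0$ is the internal energy per atom in the circular state. For $\gamma=1$, every constant $S$ minimizes $E_1$, with the same value. These states are steady flows along \emph{confocal} ellipses. A ring admits all $|S|<R_-^2$, up to the point where its hole closes into a slit. A disk admits only $S=0$, which is why the zero mode appears together with the hole.

Equation~\eqref{eq:E1} uses only the scale invariance of the two-dimensional gas~\cite{Pitaevskii1997}, and not the form of $e_0$. Moreover, with $W=re^{i\phi}$, the confocal flow is
\begin{equation}
\dot W=i\omega_r\sqrt{W^2-2S}.
\label{eq:holo}
\end{equation}
This velocity field is holomorphic, so fluid elements rotate and dilate without shear. At this order, shear viscosity does not damp the deformation. The bulk viscosity vanishes by scale invariance~\cite{Son2007}. This offers a reason for the long life of the elliptical rings of Ref.~\cite{Guo2020}.

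The real trap has a finite thickness and sags under gravity. We show that $\gamma=1$ remains exact for \emph{any} three-dimensional potential $F(\sqrt{r^2+4z^2})+Mgz$. A deviation requires the angular dependence of the rf coupling. To leading order, including terms beyond the rotating wave approximation,
\begin{equation}
\gamma-1\simeq\frac{3h^2}{16}\,\frac{4\epsilon-5h}{2\epsilon-h}.
\label{eq:gamma}
\end{equation}
Here $h=\Omega_{\rm rf}/\omega_{\rm rf}$ is the ratio of the Rabi and dressing frequencies, $\epsilon=Mg/(2\hbar\alpha)$, and $\alpha$ is the magnetic gradient in frequency units. The values $h=0.16$ and $\epsilon=0.27$ of Ref.~\cite{Guo2020} give $\gamma-1\approx0.004$.

For a ring at $\Omega=1.05\,\omega_r$, with $\omega_r=2\pi\times33.7$~Hz, planar theory gives $\Omega_p/2\pi\simeq-0.84$~Hz. Curvature cancels this value. The pressure correction of statement (ii) and the correction~\eqref{eq:gamma} then add about $+3$~mHz each. Both have the observed sign, but they lie far below the Fourier resolution of a one-second probe. Effects that we omit, such as discrete vortices and geometric gauge potentials, may be as large. We therefore account for the collapse of the frequency at $\Omega_h$ and for the possibility of corotation, but not for the size of the measured positive shift. A shift well above $10^{-2}$~Hz would require an additional mechanism.

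In conclusion, the shell of a dressed quadrupole trap has precisely the shape for which curvature cancels anharmonicity in the $m=-2$ mode. A dynamical ring on this shell can be deformed at no first-order cost in energy, whatever its width. Equations~\eqref{eq:main} and \eqref{eq:cubic} have no adjustable parameter and can be tested with existing apparatus. They also make the mode a probe of the central density, and hence of the opening of the hole, that does not require resolving the hole optically.

\clearpage
\onecolumngrid
\begin{center}
{\large\textbf{Supplemental material}}
\end{center}

\section{Hydrodynamics on the shell}

\paragraph{Mode equations}
Let $s$ be the arc length along a meridian, so that $dr/ds=\cos\vartheta$. The equilibrium is $g_2n={\rm const}-V+M\Omega^2r^2/2$, and we assume that $n$ vanishes linearly at the edges. In the rotating frame, take a displacement with meridional and azimuthal components $(u,iv)e^{-2i\phi-i\omega t}$. With $\chi=g_2\,\delta n/M$ and $f=2\Omega\cos\vartheta$, the linearized Euler and continuity equations are
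\begin{equation}
\omega^2u+\omega fv=\partial_s\chi,\qquad
\omega^2v+\omega fu=-\frac{2\chi}{r},\qquad
\chi=-\frac{g_2}{Mr}\left[\partial_s(rnu)+2nv\right].
\end{equation}
For $\vartheta=0$ these are the equations of Ref.~\cite{Cozzini2005}. They express the stationarity of
\begin{equation}
Q_\omega[u,v]=\int ds\left\{rn\left[\omega^2(u^2+v^2)+2\omega fuv\right]-\frac{g_2}{Mr}\left[\partial_s(rnu)+2nv\right]^2\right\}.
\label{eq:Q}
\end{equation}

\paragraph{Weak anharmonicity}
We let $\eta\to0$ at fixed $\gamma$ and $x_-/x_+$. Then $\Omega/\omega_r-1$, $\vartheta^2$ and $c_s^2/(\Omega R_+)^2$ are all $O(\eta)$. At zeroth order, every displacement with $v=-u$ is an inertial oscillation with $\omega=2\Omega$. First-order degenerate perturbation theory amounts to restricting $Q_\omega$ to this subspace. A similar reduction is used for near-inertial ocean waves~\cite{Young1997}.

We have $\omega-f=-2\Omega_p+\Omega k^2x$. To this order $ds=dr$ and $g_2$ is constant. With $u=y/r$, $H=c_s^2$ and primes denoting $d/dx$,
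\begin{equation}
Q_\omega=\frac{2M}{g_2}\int dx\left\{\Omega\,(-2\Omega_p+\Omega k^2x)\frac{Hy^2}{x}-x^2\left[\left(\frac{Hy}{x}\right)'\right]^2\right\}.
\end{equation}
Since $[x^2(H/x)']'=xH''$, an integration by parts gives
\[
\int x^2\left[(Hy/x)'\right]^2dx=\int\left(H^2y'^2-HH''y^2\right)dx .
\]
The boundary terms vanish because $H=0$ at the edges and, in a disk, $y=O(x)$ at the center. Inserting Eq.~\eqref{eq:TF}, $H''=-\lambda\omega_r^2$ and $\Omega\simeq\omega_r$ yields Eq.~\eqref{eq:var}. Its Euler-Lagrange equation is
\begin{equation}
-\frac{x}{2p}\left(p^2y'\right)'+(1-\gamma)\,xy=\nu y,\qquad \nu=-\frac{2\Omega_p}{\lambda\omega_r}.
\end{equation}

\paragraph{Solution}
Let $\gamma=1$. In a ring, the numerator of Eq.~\eqref{eq:var} is nonnegative and vanishes for $y=1$, so $\nu=0$. In a disk, take $y_0=x/(x-x_-)$. Then $p^2y_0'=-x_-(x_+-x)^2$, and so
\[
-\frac{x}{2p}\left(p^2y_0'\right)'=-x_-\,y_0 .
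\]
This is the lowest eigenvalue. Indeed $y_0>0$, and for any $y=y_0X$,
\[
\int\left(\tfrac12p^2y'^2-|x_-|\,p\,y^2/x\right)dx=\tfrac12\int p^2y_0^2X'^2dx\ge0 .
\]
Equation~\eqref{eq:main} follows from $c_s^2(0)=\lambda\omega_r^2x_+|x_-|/2$. Equation~\eqref{eq:gen} follows because the ratio of $\int py^2dx$ to $\int py^2dx/x$ lies between $R_-^2$ and $R_+^2$ for every $y$.

In a disk, the atom number is proportional to $\int_0^{x_+}p\,dx=x_+^2(x_+-3x_-)/6$. We also have $\lambda\omega_r(x_++x_-)=2(\Omega-\omega_r)$ and $\lambda\omega_rx_-=2\Omega_p$. Equating the atom number to its value at $x_-=0$ gives Eq.~\eqref{eq:cubic}.

This is the mode that the experiment drives most strongly. A rotating quadrupole couples to a mode with strength $(\int py\,dx)^2/\int py^2dx/x$. By completeness, the strengths of the branch sum to $\int px\,dx$. The zero mode of a ring therefore carries the fraction $1/(\langle x\rangle\langle1/x\rangle)$, where averages have weight $p$. This fraction goes from $2/3$ at $\Omega_h$ to $1$ for a thin ring.

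\section{Direction of precession}

\paragraph{An exact criterion}
Consider a ring, and let $\omega>\omega_s=2\max(c_s/r)$. The coefficient of $v^2$ in $Q_\omega$ is then positive. Minimizing over $v$ gives
\begin{equation}
q_\omega[u]=\int ds\left\{rn(\omega^2-f^2)u^2-\frac{g_2}{Mr}\,\frac{\left[\partial_s(rnu)-2fnu/\omega\right]^2}{1-4c_s^2/(\omega r)^2}\right\}.
\label{eq:q}
\end{equation}
This is a Sturm-Liouville form for $rnu$, which vanishes at both edges. By Hardy's inequality its spectrum relative to the norm $\int rnu^2ds$ is discrete. Let $\Lambda(\omega)$ be the largest eigenvalue. It is continuous in $\omega$ and has a nodeless eigenfunction. Suppose that $\omega_s<f_{\min}$, the smallest value of $f$ on the ring. Then:

(a) $\Lambda/\omega$ increases strictly with $\omega$, because Eq.~\eqref{eq:Q} shows that $\partial_\omega(Q_\omega/\omega)\ge\int rnu^2ds$.

(b) $\Lambda<0$ for $\omega_s<\omega\le f_{\min}$. Both terms of Eq.~\eqref{eq:q} are then nonpositive. The second vanishes only if $rnu$ solves a homogeneous first-order equation with zero boundary value, that is, if $u=0$.

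(c) $\Lambda>0$ for large $\omega$.

Hence $\Lambda$ has a unique zero $\omega_1>f_{\min}$, which is a mode frequency. Any mode above $\omega_s$ has $q_\omega[u]=0$ with $u\ne0$, hence $\Lambda(\omega)\geq0$ and $\omega\ge\omega_1$. The lowest such mode corotates, $\omega_1<2\Omega$, if and only if $q_{2\Omega}[u]>0$ for some $u$.

In a plane $f_{\min}=2\Omega$, and $\omega_s<2\Omega$ means that the flow is supersonic throughout. Thus $\omega_1>2\Omega$, which proves (i).

\paragraph{The ideal shell}
Set $R=1$, $r^2=1-c^2$, $z=-c/2$ and $\sigma=\sqrt{1+3c^2}/2$. Then $ds=\sigma|dc|/r$, $\cos\vartheta=c/\sigma$ and $\sin\vartheta=r/(2\sigma)$. In the rest of this section, primes denote $d/dc$ and integrals are over $c$. Because the potential is linear in $c$,
\[
c_s^2=\tfrac12\Omega^2P,\qquad P=(c_+-c)(c-c_-),\qquad 0<c_-<c_+<1 .
\]
The quantity $w=P/r^2$ satisfies $w\le c/(1+c)\le1/2$. It follows that $\omega_s\le\Omega$. For $R_+<0.96<\sqrt{12/13}$ we have $\cos\vartheta>1/2$, so that $\omega_s<f_{\min}$ and the criterion applies.

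The Rabi coupling is proportional to $1+c$, and the transverse frequency to $\sigma/\sqrt{1+c}$~\cite{Guo2020}. The coupling $g_2$ scales as the square root of this frequency. We define
\[
\rho=r^2\tau,\qquad \tau=\sqrt{g_2/\sigma}\propto\left[(1+3c^2)(1+c)\right]^{-1/8}.
\]
With $Z=nu/r$, Eq.~\eqref{eq:q} at $\omega=2\Omega$ becomes
\begin{equation}
\frac M2q_{2\Omega}=\int\rho^2\left(\frac{Z^2}{P}-\frac{Z'^2}{2-w}\right).
\end{equation}
We need two functions of $c$. The first is
\[
\beta=-\frac{\tau'}{\tau}=\frac{3c}{4(1+3c^2)}+\frac1{8(1+c)},\qquad 0<\beta\le\frac{\sqrt3+1}{8}<\frac12 .
\]
The second is
\[
A=-\frac{r^2\rho''}{\rho}=2-4c\beta+r^2(\beta'-\beta^2)
=1+r^2\left[\frac{3}{2(1+3c^2)^2}+\frac1{8(1+c)^2}-\beta^2\right].
\]
Since $\beta^2\le9c^2/[8(1+3c^2)^2]+1/[32(1+c)^2]$, we have $A\ge1$.

Choose $Z=P/\rho$, and let $D=\rho Z'=P'-P\rho'/\rho$. Using $P''=-2$ and $P(c_\pm)=0$, integrations by parts give
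\begin{align}
\int\left(P-\tfrac12D^2\right)&=\frac12\int A\,\frac{P^2}{r^2},\label{eq:id1}\\
\int wD^2=-\frac12\int Z^2\left(\tau\rho^2Z'\right)'&=\int\frac{P^2}{r^2}\left(1-\frac{Aw}{2}+\frac{\beta D}{2}\right).\label{eq:id2}
\end{align}
In the second line we used $w=\tau Z$ and $(\rho^2Z')'=-2\rho-P\rho''$.

To bound $D$, write
\[
D=\left[P'+\frac{P}{1-c}\right]-P\left[\frac1{1+c}-\beta\right].
\]
The first bracket equals $1-c+P(1)/(1-c)$, with $P(1)<0$. The second bracket is positive. Hence $D\le1$, and Eq.~\eqref{eq:id2} is at most $\frac54\int P^2/r^2$. Finally, $w\le1/2$ implies $1/(2-w)\le1/2+w/3$. Combining these estimates,
\begin{equation}
\frac M2q_{2\Omega}\ge\left(\frac12-\frac5{12}\right)\int\frac{P^2}{r^2}>0 ,
\end{equation}
which proves (ii).

\paragraph{Thin rings}
For $Z=PX/\rho$, the part of $Mq_{2\Omega}/2$ that does not contain $w$ equals $\frac12\int P^2(AX^2/r^2-X'^2)$. When $\Delta=(c_+-c_-)/2\to0$, the gradient term dominates, so $X=1$ is the leading eigenfunction. Equations~\eqref{eq:id1} and \eqref{eq:id2}, with $1/(2-w)\simeq1/2+w/4$, then give $q_{2\Omega}\simeq(2A-1)\int P^2/(2Mr^2)$. We also have $\partial_\omega q_\omega\simeq4\Omega\int rnu^2ds=8\sigma^2\int P/(M\Omega r^2)$. Using $\int P^2/\int P=4\Delta^2/5$ and $\mu=M\Omega^2R^2\Delta^2/2$, we obtain
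\begin{equation}
\Omega_p\simeq\frac{q_{2\Omega}}{2\,\partial_\omega q_\omega}=\frac{2A-1}{20\,\sigma^2}\,\frac{\mu}{M\Omega R^2}.
\end{equation}
Near the bottom $A\simeq\sigma\simeq1$. The values $\mu/\hbar=2\pi\times84$~Hz and $R=76~\mu$m of Ref.~\cite{Guo2020} give $\Omega_p/2\pi\approx3$~mHz.

\section{Elliptical rings}

At zeroth order in $\eta$, fluid elements follow orbits of the planar oscillator. Take an orbit with semi-axes $\sqrt{I\pm|S|}$ and phase $\psi=\omega_rt$, so that $r^2=I+|S|\cos2\psi$. Its circulation is $2\pi\omega_rI$. By Kelvin's theorem, $I$ is a conserved label, and so is the number of atoms $dN$ in $dI$. Atoms are spread uniformly in $\psi$. The zeroth-order energy $M\omega_r^2\int I\,dN$ does not depend on $S$. The slow dynamics of $S$ is therefore generated by the orbit average $E_1$ of the perturbation, and critical points of $E_1$ are steady at first order.

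The quartic potential contributes $M\lambda\omega_r^2(I^2+|S|^2/2)/2$ per atom. The vertical motion has the Lagrangian $M[\dot z^2-\omega_z^2(z-kr^2/2)^2]/2$, where $\omega_z$ is the transverse frequency and $z$ is here measured from the bottom. This oscillator is driven at frequency $2\omega_r$ with amplitude $k|S|/2$. The energy shift is minus its averaged Lagrangian, that is, $-Mk^2\omega_r^2|S|^2/[4(1-4\omega_r^2/\omega_z^2)]$. These two terms form the first line of Eq.~\eqref{eq:E1}, with
\begin{equation}
\gamma=\frac{k^2}{\lambda\,(1-4\omega_r^2/\omega_z^2)} .
\label{eq:gamma3D}
\end{equation}
This extends the definition of $\gamma$ to a finite transverse stiffness.

For the internal energy, write the position on an ellipse as $G^{1/2}\mathbf e$, where
\[
\mathbf e=(\cos\psi,\sin\psi),\qquad
G=\begin{pmatrix}I+{\rm Re}\,S&{\rm Im}\,S\\{\rm Im}\,S&I-{\rm Re}\,S\end{pmatrix},
\]
with a suitable origin for $\psi$. Let $G'=dG/dI$, which is positive for nested ellipses. The area of a fluid element, relative to the circular state, is
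\[
J=\sqrt{\det G}\;\,\mathbf e^TG^{-1/2}G'G^{-1/2}\mathbf e .
\]
For a positive matrix $B$, the average of $1/(\mathbf e^TB\mathbf e)$ over $\psi$ is $1/\sqrt{\det B}$. Therefore
\[
\langle1/J\rangle=(\det G')^{-1/2}=\left(1-|dS/dI|^2\right)^{-1/2}.
\]
In a scale-invariant two-dimensional fluid, the internal energy per atom varies as $1/J$ under adiabatic compression. This completes Eq.~\eqref{eq:E1}.

For constant real $S$, the orbits are $W=\zeta+S/(2\zeta)$ with $\zeta\propto e^{i\omega_rt}$. Differentiating gives Eq.~\eqref{eq:holo}.

As a check, set $e_0=g_2n/2$ and expand $E_1-\Omega_pL_z$ to second order in $S$, with $L_z=M\omega_r\int dN\sqrt{I^2-|S|^2}$. Stationarity reproduces Eq.~\eqref{eq:var} with $y=S$. This is an independent derivation of that equation, and shows that it holds with the value~\eqref{eq:gamma3D} of $\gamma$.

\section{Value of $\gamma$ in the dressed trap}

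\paragraph{An exact identity}
Consider a three-dimensional potential $V(x,z)$, with $x=r^2$. Subscripts on $V$ and $U$ denote derivatives at the trap minimum. Along the valley $V_z=0$,
\[
M\omega_r^2=2V_x,\quad M\omega_z^2=V_{zz},\quad k=-2V_{xz}/V_{zz},\quad M\lambda\omega_r^2=V_{xx}-V_{xz}^2/V_{zz}.
\]
Write $V=U(\Pi,z)$ with $\Pi=\ell^2=x+4z^2$. Equation~\eqref{eq:gamma3D} and the chain rule give
\begin{equation}
M^2\lambda\omega_r^2(\omega_z^2-4\omega_r^2)(1-\gamma)=V_{xx}(V_{zz}-8V_x)-V_{xz}^2=U_{\Pi\Pi}U_{zz}-U_{\Pi z}^2 .
\label{eq:hess}
\end{equation}
For $V=F(\ell)+Mgz$ we have $U_{zz}=U_{\Pi z}=0$. Hence $\gamma=1$ for any thickness and sag, away from the resonance $\omega_z=2\omega_r$.

\paragraph{Effect of the rf coupling}
We treat $\epsilon$ and $h$ as small and of the same order. Then $\lambda\simeq1/(4\ell^2)$ and $M\omega_z^2\simeq16\ell^2U_{\Pi\Pi}$, and Eq.~\eqref{eq:hess} reduces to
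\begin{equation}
1-\gamma\simeq\frac{U_{zz}-U_{\ell z}^2/U_{\ell\ell}}{4M\omega_r^2}.
\label{eq:red}
\end{equation}
Corrections to the rotating wave approximation enter at this order. We follow the Floquet treatment of Ref.~\cite{Cassus2026}, keeping one more term of the high-frequency expansion~\cite{Eckardt2015}.

Let $c=\cos\theta=-2z/\ell$. Relative to the static field, the rf field has circular components $\Omega_\pm=\Omega_{\rm rf}(1\pm c)/2$ and a longitudinal amplitude $\Omega_{\rm rf}\sin\theta$. We rotate the spin by the angle $\omega_{\rm rf}t+h\sin\theta\sin\omega_{\rm rf}t$. The transverse field then has harmonics $b_j=\Omega_+J_j(h\sin\theta)-\Omega_-J_{j-2}(h\sin\theta)$, where the $J_j$ are Bessel functions. To third order in $\epsilon$ and $h$, only $b_0$ and $b_2\simeq-\Omega_-$ contribute. The potential is $V=\hbar(\tilde\delta^2+\tilde\Omega^2)^{1/2}+Mgz$, with
\begin{align*}
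\tilde\delta&=\alpha\ell-\omega_{\rm rf}+\frac{\Omega_-^2}{4\omega_{\rm rf}},\\
\tilde\Omega&=b_0\left(1-\frac{\Omega_-^2}{16\omega_{\rm rf}^2}\right)
\simeq\Omega_{\rm rf}\left[1-\frac{1+h^2}{2}(1-c)+\frac{23h^2}{64}(1-c)^2\right].
\end{align*}
The factor $1+h^2$ agrees with the radial frequency derived and measured in Ref.~\cite{Cassus2026}. At the minimum $\tilde\delta/\tilde\Omega\simeq\epsilon$, and to leading order
\[
U_{\ell\ell}=\frac{\hbar\alpha^2}{\Omega_{\rm rf}},\quad
U_{\ell z}=\frac{\hbar\alpha}{\ell}(\epsilon+h),\quad
U_{zz}=\frac{\hbar\Omega_{\rm rf}}{\ell^2}\left(\epsilon^2+\frac{\epsilon h}{2}+\frac{23h^2}{8}\right),\quad
M\omega_r^2=\frac{\hbar\alpha}{\ell}\left(\epsilon-\frac h2\right).
\]
Substitution in Eq.~\eqref{eq:red} gives Eq.~\eqref{eq:gamma}.

The rotating wave approximation alone would drop the last two terms of $U_{zz}$ and give $\gamma-1\approx0.02$ for the parameters of Ref.~\cite{Guo2020}. The value $0.004$ thus results from a partial cancellation, and higher orders in $\epsilon$ and $h$ may change it appreciably. In either approximation, $\gamma$ is within a few percent of one, far from the planar value of zero.

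\end{document}
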